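\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{question}[lemma]{Question}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sone}{\mathbb{S}^1}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Matings, parabolic points, and five Jordan curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Welding two expansive circle coverings along a conjugacy produces a Jordan curve. Examples include the Jordan curve Julia sets of rational maps, and the limit curves of matings of Fuchsian groups with polynomials or with one another. We show that these curves fall into exactly five quasiconformal classes. The class depends neither on the degree nor on the number of parabolic cycles, but only on which of three kinds of parabolic point occur. This settles the Jordan curve case of a problem of Lomonaco and Mukherjee. Exactly three of the classes contain Julia sets. The same list covers every Jordan curve on which a holomorphic map acts as an expansive covering without critical points. Representatives of the classes are built from the factor Bowen--Series maps of Mj and Mukherjee.
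\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Bers \cite{Ber60} glued two Fuchsian groups along the circle, and the seam is always a quasicircle. So is any Jordan curve that is the Julia set of a hyperbolic rational map. This uniformity is lost once a parabolic point on one side of the seam is glued to a repelling point on the other. The \emph{cauliflower}, which is the Julia set of $z^2+1/4$, has a dense set of cusps. Matings of Fuchsian groups with polynomials, discovered by Bullett and Penrose \cite{BP94} and constructed in large families in \cite{MM23,MM25,LMM26b}, supply such curves in every degree and with any number of orbits of cusps.

Lomonaco and Mukherjee \cite[\S 10, Problem~(14)]{LM25} ask for a quasiconformal classification of the fractals, Jordan curves in particular, that arise as limit sets of matings of hyperbolic and parabolic maps. For Jordan curves, the problem has two natural parts.

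\begin{question}\label{main_qn}
\leavevmode
\begin{enumerate}
\item When does a quasiconformal homeomorphism of the sphere carry one such curve to another?
\item Which of these curves are quasiconformal images of Julia sets?
\end{enumerate}
\end{question}

We answer both parts. Fractals other than Jordan curves are not treated here.

\subsection*{The class of circle maps}
The \emph{distortion} of a homeomorphism $g$ on an arc $K$ is the supremum, over subarcs $E,E'\subset K$, of the quotient of $|g(E)|/|E|$ by $|g(E')|/|E'|$.

\begin{definition}\label{adm_def}
A covering $A:\Sone\to\Sone$ is \emph{admissible} if it is topologically conjugate to $z^d$ for some $d\geq2$, and there is a finite non-empty set $V$ with $A(V)\subset V$ such that the following hold.
\begin{enumerate}
\item[(A1)] On each component of $\Sone\setminus V$, the map $A$ is real-analytic with positive derivative, up to and including the endpoints.
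\item[(A2)] On each closed arc disjoint from $V$, the inverse branches of all iterates of $A$ have uniformly bounded distortion.
\item[(A3)] Each periodic point $v\in V$, of period $q$, is of one of two kinds. It is \emph{hyperbolic} if both one-sided derivatives of $A^{\circ q}$ at $v$ equal the same number $\lambda>1$. It is \emph{parabolic} if, for one integer $N\geq1$, we have $|A^{\circ q}(t)-t|\asymp|t-v|^{N+1}$ on both sides of $v$.
\end{enumerate}
\end{definition}

Condition (A3) is the symmetry assumption used in \cite{LMMN,LN24}. Condition (A2) is automatic for piecewise M\"obius maps, factor Bowen--Series maps and real-analytic maps (Section~\ref{models_sec}). Orientation-reversing maps, such as those arising from Schwarz reflections, are handled through their second iterates.

A \emph{matched pair} $(A_+,A_-,h)$ consists of two admissible maps and an orientation-preserving circle homeomorphism with $h\circ A_+=A_-\circ h$. A \emph{welding curve} of the pair is a Jordan curve $\Lambda$, with complementary components $\Omega_\pm$, for which there are conformal isomorphisms $\phi_+:\D\to\Omega_+$ and $\phi_-:\D^*\to\Omega_-$ satisfying $\phi_+=\phi_-\circ h$ on $\Sone$.

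\subsection*{Five classes of curves}
Identify the two circles by $h$. We give each preperiodic point a \emph{type}, according to the cycle on which it lands:
\[
\begin{array}{c|cc}
 & \text{hyperbolic for }A_- & \text{parabolic for }A_-\\ \hline
\text{hyperbolic for }A_+ & \circ & -\\
\text{parabolic for }A_+ & + & \star
\end{array}
\]
The \emph{signature} of the pair is the set of those types among $+,-,\star$ that occur. The \emph{reduced signature} equals the signature, except that $\{\star\}$ is replaced by $\emptyset$.

\begin{thmx}[Quasiconformal classification of welding curves]\label{thmA}
Every matched pair has a welding curve. It is conformally removable, and unique up to a M\"obius map.

Let $\Lambda,\Lambda'$ be welding curves of two matched pairs, possibly of different degrees. There is a quasiconformal homeomorphism $\Phi$ of $\widehat\C$ with $\Phi(\Omega_\pm)=\Omega'_\pm$ if and only if the pairs have the same reduced signature. If the two sides are not labeled, there are exactly five quasiconformal classes of welding curves:
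\[
\emptyset,\qquad\{+\},\qquad\{+,-\},\qquad\{+,\star\},\qquad\{+,-,\star\}.
\]
\end{thmx}

Thus points of type $\star$ cannot be detected when they are the only parabolic points, but they can be detected when points of type $+$ or $-$ are also present.

\subsection*{Invariant curves of holomorphic maps}
The next theorem makes no reference to matings, and assumes nothing about critical orbits away from the curve.

\begin{thmx}[Invariant Jordan curves]\label{thmB}
Let $f$ be holomorphic near a Jordan curve $\Lambda$, with $f(\Lambda)=\Lambda$ and with no critical point on $\Lambda$. Suppose that $f|_\Lambda$ is topologically conjugate to $z^d|_{\Sone}$, where $|d|\geq2$. Then $\Lambda$ is conformally removable and belongs to one of the five classes.

A periodic point of $f^{\circ2}$ on $\Lambda$ has type $+$, $-$ or $\star$ according as it attracts nearby orbits from $\Omega_+$ only, from $\Omega_-$ only, or from both.
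\end{thmx}

This answers the second part of Question~\ref{main_qn}. The \emph{pine tree} of \cite{LMMN} is a Jordan curve Julia set whose two sides are the basins of two different parabolic points.

\begin{corollary}\label{julia_cor}
Every Jordan curve that is the Julia set of a rational map is a quasiconformal image of exactly one of the circle, the cauliflower and the pine tree. In particular, the classes $\{+,\star\}$ and $\{+,-,\star\}$ contain no Julia set.
\end{corollary}

\subsection*{Fuchsian models and Bers slices}
The proof of Theorem~\ref{thmA} needs one conformally removable curve of each signature. Blaschke products cannot provide these, since each has at most one parabolic point. We use the main idea of Mj and Mukherjee \cite{MM25}. They pass to a cyclic cover of a genus zero orbifold, and then to a factor of its Bowen--Series map. The result is a continuous circle covering $A_{n,p}$ of degree $np-1$, whose parabolic periodic points lie at the angles $j/p$. Different factorizations of one integer therefore give maps of the same degree with different parabolic points, and these maps can be welded to each other.

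\begin{thmx}[Fuchsian representatives]\label{thmC}
The four classes other than that of the circle are represented by the following pairs of degree $11$. The last two columns give the parabolic periodic points, as angles in the common model $\theta\mapsto11\theta$.
\[
\begin{array}{l|ll|ll}
\text{class}&A_+&A_-&\text{for }A_+&\text{for }A_-\\ \hline
\{+\}&A_{12,1}&z^{11}&0&\text{none}\\
\{+,-\}&A_{12,1}&A_{12,1}&0&1/2\\
\{+,\star\}&A_{6,2}&A_{12,1}&0,\ 1/2&0\\
\{+,-,\star\}&A_{6,2}&A_{4,3}&0,\ 1/2&0,\ 1/3,\ 2/3
\end{array}
\]
In the second row, the conjugacy for $A_-$ is precomposed with a half-turn.
\end{thmx}

\begin{corollary}\label{bers_cor}
The welding curve of an admissible map having a parabolic cycle with an admissible map having none is a quasiconformal image of the cauliflower. In particular, this holds for the limit curve of every conformal mating in \cite[Theorem~A]{MM25}, and hence throughout all the Bers slices of that paper.
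\end{corollary}

\subsection*{Earlier work}
Lyubich, Merenkov, Mukherjee and Ntalampekos \cite{LMMN} proved a general welding theorem for piecewise analytic circle coverings. They also showed that a conjugacy preserving the hyperbolic or parabolic nature of every periodic point is quasisymmetric. Luo and Ntalampekos \cite{LN24} extended these results, and proved that all Jordan curve Julia sets are conformally removable. So the first assertion of Theorem~\ref{thmA} is close to what is known. Those results concern conjugacies, and cannot compare curves of different degrees or with different numbers of parabolic cycles. The classification is the new content of this paper.

McMullen \cite{McM25} related the welding curve of Minkowski's question mark function to the cauliflower, and the class $\{+\}$ overlaps with that work. Closest in spirit is the universality theorem of Luo, Mj and Mukherjee \cite{LMM26a}, which constructs non-dynamical quasiconformal equivalences between Basilica Julia sets and limit sets. Weldings of two factor Bowen--Series maps were introduced in \cite{MM24}, where they give rise to algebraic correspondences.

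Our proof cuts each arc into infinitely many pieces accumulating at its endpoints, as the cusp structure of the modular group does through continued fractions. This is a form of the classical jump transformation. We arrange that the types of the cutting points follow a fixed periodic pattern, whatever the dynamics. The principle that only the set of colors should matter is familiar from Behrstock and Neumann's work on fattened trees \cite{BN08}.

\smallskip
\noindent\textbf{Notation and convention.}
\begin{itemize}
\item $\D^*=\widehat\C\setminus\overline\D$, $\T=\R/\Z$, and $m_d(\theta)=d\theta$.
\item Arcs are closed and non-degenerate. Two arcs \emph{overlap} if their interiors meet.
\item We write $a\lesssim b$ if $a/b$ is bounded above, and $a\asymp b$ if also $b\lesssim a$. The bounds may depend on the maps and lengths under discussion, and on a parameter $\epsilon$ when one is present.
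\end{itemize}

\section{Admissible maps and Fuchsian models}\label{models_sec}

In this section we verify admissibility in the cases that we need, and weld the pairs of Theorem~\ref{thmC}.

\subsection{Periodic points}

\begin{lemma}\label{periodic_lem}
Let $A$ be admissible.
\begin{enumerate}
\item Periodic points outside $V$ are hyperbolic. Hence $V$ may be replaced by any larger finite forward invariant set.
\item Let $v$ be periodic, and let $\gamma$ be the local inverse at $v$ of an iterate of $A$ fixing $v$. Let $D$ be an arc joining a point $u\neq v$ near $v$ to $\gamma(u)$. Then $|\gamma^{\circ i}(D)|\asymp\lambda^{-i}$ if $v$ is hyperbolic, and $|\gamma^{\circ i}(D)|\asymp(1+i)^{-1-1/N}$ if $v$ is parabolic. The constant $\lambda>1$, respectively $N$, is the same on both sides of $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $v\notin V$, the maps $\gamma^{\circ i}$ have bounded distortion on a neighborhood of $v$ and shrink it to a point. So $\gamma'(v)<1$.

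(2) In the hyperbolic case, linearize $\gamma$ on each side. In the parabolic case, the coordinate $s=|t-v|^{-N}$ turns $\gamma$ into $s\mapsto s+c+o(1)$ with $c>0$. So $|\gamma^{\circ i}(u)-v|\asymp(1+i)^{-1/N}$, and $|\gamma^{\circ i}(D)|$ is comparable to the $(N+1)$-st power of this distance.
\end{proof}

\subsection{Factor Bowen--Series maps}

Let $np\geq3$. Pair the sides of a regular ideal $np$-gon as in \cite[\S2.1]{MM25}, symmetrically under the rotation of order $n$. The side pairings and the rotation generate a lattice $\widehat\Gamma$, and the vertices of the polygon are cusps of $\widehat\Gamma$. On the arc cut off by a side, the Bowen--Series map acts as the pairing of that side. It may be discontinuous, but it commutes with the rotation. So it descends under $\xi(z)=z^n$ to a map $A_{n,p}$. The same construction applies to every marked deformation of $\widehat\Gamma$. Let $V$ be the $\xi$-image of the set of vertices.

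A \emph{David homeomorphism} is an orientation-preserving homeomorphism of class $W^{1,1}_{\mathrm{loc}}$ whose dilatation is exponentially integrable for the spherical measure.

\begin{theorem}[{\cite[Proposition~2.7, the end of \S2.2, and Lemma~3.4]{MM25}}]\label{MM_thm}
A factor Bowen--Series map is a continuous covering of $\Sone$. There is an orientation-preserving conjugacy from $z^{np-1}$ to it that sends the $p$-th roots of unity onto $V$, and extends continuously to a David homeomorphism of $\D$.
\end{theorem}

\begin{lemma}\label{fbs_lem}
Factor Bowen--Series maps are admissible, and their parabolic periodic points are the points of $V$.
\end{lemma}

\begin{proof}
Condition (A1) is clear. Every point of $V$ is periodic. On each side of it, the return map is $\xi\circ g\circ\xi^{-1}$ for a non-trivial element $g\in\widehat\Gamma$ fixing a cusp. Such an element is parabolic, so (A3) holds with $N=1$.

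On a component of $\Sone\setminus V$, every inverse branch has the form $\xi\circ g\circ\xi^{-1}$. Here $g\in\widehat\Gamma$ maps an arc $I$ cut off by a side into another such arc. The harmonic measure of $I$ at $a=g^{-1}(0)$ equals $|g(I)|/2\pi$, which is bounded away from $1$. So $a$ stays a definite distance from each arc contained in the interior of $I$. Since $|g'(z)|=(1-|a|^2)/|z-a|^2$, condition (A2) follows.
\end{proof}

The same computation gives (A2) for any piecewise M\"obius map conjugate to $z^d$ whose break points lie in a finite forward invariant set with at least two points.

\subsection{Welding the models}

We use three facts about David homeomorphisms. A Beltrami coefficient on $\widehat\C$ with exponentially integrable dilatation is that of a David homeomorphism of $\widehat\C$ \cite[Theorem~20.6.2]{AIM09}. Two David homeomorphisms of a domain with the same Beltrami coefficient differ by a conformal map \cite[Theorem~20.4.19]{AIM09}. The image of $\Sone$ under a David homeomorphism of $\widehat\C$ has zero area and is conformally removable \cite[\S2.1 and Theorem~2.8]{LMMN}.

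\begin{proposition}\label{model_prop}
Every non-empty reduced signature is the signature of a matched pair that has a conformally removable welding curve of zero area.
\end{proposition}

\begin{proof}
Take a pair from Theorem~\ref{thmC}, or the pair obtained from it by exchanging the two maps. By Theorem~\ref{MM_thm} and Lemma~\ref{fbs_lem}, the parabolic periodic points are as listed. (The half-turn commutes with $z^{11}$.) So all six non-empty reduced signatures occur.

Let $H_\pm$ be the conjugacies from $z^{11}$ to $A_\pm$, so that $h=H_-\circ H_+^{-1}$. Extend $H_+$ to a David homeomorphism of $\D$. Using reflection in the circle, extend $H_-$ to one of $\D^*$. Let $\Psi$ be a David homeomorphism of $\widehat\C$ having the Beltrami coefficient of $H_+$ on $\D$ and that of $H_-$ on $\D^*$. Then $\phi_\pm=\Psi\circ H_\pm^{-1}$ are conformal, and $\phi_+=\phi_-\circ h$ on $\Sone$. So $\Psi(\Sone)$ is the required curve.
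\end{proof}

\subsection{Real-analytic circle maps}

The next lemma is needed only for Theorem~\ref{thmB} and for Blaschke products. It rests on a theorem of Lomonaco, Petersen and Shen \cite{LPS17}, which we use in the following form. Let $A$ be a real-analytic circle covering with positive derivative that is topologically conjugate to $z^d$. Then $A$ has finitely many parabolic periodic points, and there is a continuous Riemannian metric on $\Sone$ in which the derivative of $A$ exceeds $1$ at all other points.

\begin{lemma}\label{analytic_lem}
Such a map $A$ is admissible. A periodic point is parabolic if and only if it attracts nearby orbits, lying in $\D$, of the holomorphic extension of $A$. The same is true with $\D^*$ in place of $\D$.
\end{lemma}

\begin{proof}
Periodic points are topologically repelling on the circle. So in a local coordinate the return map is $\lambda t+\cdots$ with $\lambda>1$, or $t+ct^{N+1}+\cdots$ with $c>0$ and $N$ even. In the second case, the $N$ attracting directions are non-real and come in conjugate pairs. This gives (A3) and the assertions about orbits.

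Let $V$ consist of the parabolic periodic points and one fixed point. To prove (A2), we may pass to an iterate and assume that the parabolic points are fixed. We measure lengths in the metric above.

Let $K$ be an arc disjoint from $V$. For each parabolic point $v$, let $U_v$ be its $\rho$-neighborhood. Choose $\rho$ so small that the sets $A(U_v)$ are disjoint from each other and from $K$, and are contracted to $v$ by the local inverse $\gamma_v$. After cutting $K$ into finitely many pieces, we may assume that $|K|<\rho/2$.

Let $K=K_0,K_1,\dots$ be successive pullbacks of $K$. Their lengths do not increase. Call $i$ \emph{slow} if $K_i\subset\bigcup U_v$, and \emph{fast} otherwise. If $i\geq1$ is fast, then $K_i$ is at distance at least $\rho/2$ from the parabolic points. So $|K_i|\leq\theta|K_{i-1}|$ for a constant $\theta<1$.

If $i$ is fast and $i+1,\dots,i+s$ are slow, then $K_{i+j}=\gamma_v^{\circ j}(K_i)$ for one $v$. Moreover $K_i\subset A(U_v)$ is at distance at least $\rho/2$ from $v$. On that set, Fatou coordinates give $(\gamma_v^{\circ j})'\lesssim j^{-1-1/N}$. So these slow arcs have total length $\lesssim|K_i|$.

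Hence $\sum_i|K_i|$ is bounded, independently of the pullbacks. Since $\log A'$ is Lipschitz, (A2) follows.
\end{proof}

\section{Schemes and regular lengths}\label{scheme_sec}

This section involves no dynamics. We introduce a way of subdividing the circle, and give a criterion for two lengths adapted to it to be quasisymmetrically equivalent.

\subsection{Schemes}

\begin{definition}
A \emph{scheme} on $\T$ starts with a partition of $\T$ into finitely many arcs, at least three, called the \emph{cells of level $0$}. Each cell $I=[x,y]$ of level $n$ is divided by an increasing sequence $(z_j)_{j\in\Z}$, with $z_j\to x$ as $j\to-\infty$ and $z_j\to y$ as $j\to+\infty$. The arcs $[z_j,z_{j+1}]$ are the \emph{children} of $I$, and are cells of level $n+1$.

For $j\geq0$, the child $[z_{-j-1},z_{-j}]$ has \emph{index $j$ at $x$}, and the child $[z_j,z_{j+1}]$ has \emph{index $j$ at $y$}. Endpoints of cells of level $n$ are \emph{vertices of level $n$}.

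For $0\leq a\leq b\leq\infty$, a \emph{block $[a,b]$ at $x$} is the closure of the union of the children having index $a,\dots,b$ at $x$, on one side of $x$. Its \emph{first cell} is the one of index $a$.
\end{definition}

Each vertex is an endpoint of exactly two cells, and these have the same level.

A \emph{length} is a finite non-atomic measure of full support on $\T$. Two lengths $\ell,\ell'$ are \emph{equivalent} if adjacent arcs of equal $\ell$-length have comparable $\ell'$-length. This says that the identity map between them is quasisymmetric.

\begin{definition}
A \emph{profile} is a sequence $w(j)$, $j\geq 0$, of one of two kinds:
\[
w(j)=\lambda^{-j},\ \lambda>1\quad(\text{\emph{hyperbolic}}),\qquad
w(j)=(1+j)^{-1-\alpha},\ \alpha>0\quad(\text{\emph{parabolic}}).
\]
A length $\ell$ is \emph{regular} for a scheme if each vertex $x$ can be assigned a profile $w_x$, from a finite list, so that
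\[
\ell(K)\asymp w_x(j)\,\ell(I)
\]
whenever $K$ is a child of $I$ of index $j$ at $x$. We call $x$ hyperbolic or parabolic for $\ell$ according to the kind of $w_x$.
\end{definition}

Note that one profile serves both sides of $x$. For a regular length, adjacent cells of the same level have comparable lengths. Consequently, there is $\theta<1$ such that a child has at most $\theta$ times the length of its parent. So the cells shrink uniformly, and the vertices are dense.

A block $[a,b]$ at $x$, lying in the cell $I$, has length comparable to $\ell(I)\sum_{j=a}^bw_x(j)$. In the hyperbolic and parabolic cases respectively,
\begin{equation}\label{sum_eqn}
\sum_{j=a}^b w(j)\asymp\lambda^{-a},\qquad
\sum_{j=a}^b w(j)\asymp(1+a)^{-\alpha}\min\Big\{1,\frac{b-a+1}{1+a}\Big\}.
\end{equation}

\subsection{Approximating arcs by blocks}

Fix a scheme that admits a regular length. The \emph{level} of an arc $G$ is the least level of a cell contained in $G$.

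\begin{lemma}\label{block_lem}
Let $G$ have level $n\geq1$. Then $G$ lies in one cell, or two adjacent cells, of level $n-1$. It contains a block $B(G)$, made of cells of level $n$, such that $\ell(G)\asymp\ell(B(G))$ for every regular length $\ell$, and one of the following holds.
\begin{enumerate}
\item[(i)] $B(G)$ is a single cell of index $0$.
\item[(ii)] $B(G)$ is a block $[a,b]$ at a vertex $x$, with $a\geq1$. Every cell of level $n$ overlapping $G$ has index in $[a-1,b+1]$ at $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
An arc containing a vertex of level $k$ contains cells of level $k+1$. So $G$ contains no vertex of level less than $n-1$. It contains at most one vertex of level $n-1$, since otherwise it would contain a cell of that level. This proves the first assertion.

If $G$ contains a cell of level $n$ and index $0$, let $B(G)$ be that cell. Its length is comparable to that of the one or two cells of level $n-1$ covering $G$.

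Otherwise, the cells of level $n$ in $G$ all have positive index at the same vertex $x$. They form either one block $[a,b]$, or two blocks $[a,\infty]$ and $[a',\infty]$ on opposite sides of $x$, with $a\leq a'$. Let $B(G)$ be the first block. The second block has length $\lesssim\ell(B(G))$, because the profile is the same on both sides of $x$. The rest of $G$ lies in at most two further cells of level $n$, each adjacent to a cell of these blocks.
\end{proof}

\begin{lemma}\label{top_lem}
Let $\ell,\ell'$ be regular lengths, and let $\epsilon>0$. Suppose that $G$ has level $n\geq1$, and that $G'\subset G$ is an arc with $\ell(G')\geq\epsilon\,\ell(G)$. Then there is a block $B'$, made of cells of level $n$ that all overlap $G'$, such that
\[
\ell(B')\asymp\ell(G')\quad\text{and}\quad\ell'(B')\asymp\ell'(G').
\]
\end{lemma}

\begin{proof}
If $G'$ has level $n$, take $B'=B(G')$.

Suppose that $G'$ has level $n'>n$. Then it lies in at most two adjacent cells of level $n$. Let $K$ be the one containing $B(G')$. We have $\ell(G')\lesssim\ell(K)$ and $\ell'(G')\lesssim\ell'(K)$. Since $K$ overlaps $G$, Lemma~\ref{block_lem} gives $\ell(K)\lesssim\ell(G)$. Therefore
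\[
\ell(B(G'))\asymp\ell(G')\gtrsim\ell(K).
\]
It follows that $n'-n$ is bounded. It also follows that the first cell of $B(G')$, and each of its ancestors strictly inside $K$, has bounded index, because the tails of the series $\sum w(j)$ tend to zero. Hence this first cell has $\ell'$-length $\gtrsim\ell'(K)$. So $B'=K$ has the required properties.
\end{proof}

\subsection{A criterion for quasisymmetry}

\begin{proposition}\label{qs_prop}
Two lengths that are regular for the same scheme, and have the same parabolic vertices, are equivalent.
\end{proposition}

\begin{proof}
Call the lengths $\ell$ and $\ell'$. We show that for arcs $G'\subset G$,
\begin{equation}\label{goal_eqn}
\ell(G')\geq\epsilon\,\ell(G)\quad\Longrightarrow\quad\ell'(G')\gtrsim\ell'(G).
\end{equation}
The proposition is the case in which $G'$ is one half of $G$.

If $G$ has level $0$, then $\ell(G')$ is bounded below, and hence so is $\ell'(G')$. Otherwise, let $B'$ be the block given by Lemma~\ref{top_lem}. We go through the two cases of Lemma~\ref{block_lem} for $G$.

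In case (i), $G$ is comparable, in both lengths, to the parent of the cells of $B'$. So the first cell of $B'$ has bounded index, and $\ell'(B')\gtrsim\ell'(G)$.

In case (ii), $B'$ is a block $[a',b']$ at $x$ with $[a',b']\subset[a_0,b_0]:=[a-1,b+1]$. Also $G$ is comparable, in both lengths, to a block $[a_0,b_0]$ at $x$. We apply \eqref{sum_eqn}.

If $x$ is hyperbolic, then $a'-a_0$ is bounded, and again $\ell'(B')\gtrsim\ell'(G)$. If $x$ is parabolic, then
\[
\frac{\ell(B')}{\ell(G)}\asymp\Big(\frac{1+a_0}{1+a'}\Big)^{\alpha}\cdot
\frac{\min\{1,(b'-a'+1)/(1+a')\}}{\min\{1,(b_0-a_0+1)/(1+a_0)\}}.
\]
Both factors are at most $1$, so both are bounded below. The formula for $\ell'(B')/\ell'(G)$ differs only in the exponent $\alpha$. So this ratio is bounded below as well.
\end{proof}

\section{A normal form for matched pairs}\label{normal_sec}

We now build a scheme whose combinatorics depend only on the signature.

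Let $(A_+,A_-,h)$ be a matched pair of degree $d$. Choose an orientation-preserving conjugacy $\kappa_+:\T\to\Sone$ from $m_d$ to $A_+$, and set $\kappa_-=h\circ\kappa_+$. Let $\ell_\pm$ be the pullback of arc length by $\kappa_\pm$. The types of preperiodic points now live on $\T$. Type $\circ$ always occurs, since there are only finitely many parabolic cycles. Let $r$ be the number of types that occur, and label these types by $\Z/r\Z$ in any way.

\begin{proposition}\label{normal_prop}
For every sufficiently large multiple $s$ of $r$, there is a scheme on $\T$, with preperiodic vertices, having the following properties.
\begin{enumerate}
\item There are $s$ vertices of level $0$. In cyclic order, their types are $0,1,\dots,s-1$ modulo $r$.
\item In every cell, the division point $z_j$ has type $j$ modulo $r$.
\item Both $\ell_+$ and $\ell_-$ are regular. A vertex is parabolic for $\ell_\pm$ exactly when it lands on a parabolic cycle of $A_\pm$.
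\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{periodic_lem}, we can choose a finite forward invariant set $V\subset\T$ that serves for both maps and contains a periodic point of type $\circ$. Pass to an iterate, so that every periodic point in $V$ is fixed. This changes neither the lengths, nor the types, nor (A2). We write $d$ for the new degree, and $m=m_d$. By (A1), each individual inverse branch has finite distortion for $\ell_\pm$.

\smallskip\noindent\textbf{Step 1: Tiles.}
In the set $Z=\bigcup_k m^{-k}(V)$, the points of each of the $r$ types are dense. So we can enlarge $V$ to a set $W\subset Z$ of $s$ points, along which the type increases by one at each step. The set $W$ need not be invariant.

A \emph{$k$-tile} is an arc between consecutive points of $m^{-k}(W)$. It equals $g(J)$ for a $0$-tile $J$ and a branch $g$ of $m^{-k}$. Since $m$ preserves types and orientation, the type increases by one from the left endpoint of any tile to the right endpoint.

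\smallskip\noindent\textbf{Step 2: The scheme.}
Choose $k_0$ so large that $m^{\circ k_0}(W)$ consists of fixed points in $V$, and that $2d^{-k_0}$ is less than the distance in $\T$ between any two points of $W$.

Let $J=[x,y]$ be a $0$-tile. For $k\geq k_0$, the points $x+d^{-k}$ and $y-d^{-k}$ lie in $m^{-k}(V)$. So the arc $[x+d^{-k_0},y-d^{-k_0}]$ is a union of $k_0$-tiles. Each of the arcs
\begin{equation}\label{rings_eqn}
[x+d^{-k-1},\,x+d^{-k}],\qquad[y-d^{-k},\,y-d^{-k-1}],\qquad k\geq k_0,
\end{equation}
is a union of $(k+1)$-tiles. The map $m^{\circ(k+1)}$ wraps it $d-1$ times around $\T$, so it consists of exactly $M=(d-1)s$ such tiles. Declare all these tiles to be the children of $J$, and number the division points so that $z_0$ has type $0$.

The cells of level $0$ are the $0$-tiles. Inductively, each cell is presented as $g(J)$, with $J$ a $0$-tile and $g$ an inverse branch. We divide it by the $g$-images of the division points of $J$. Properties (1) and (2) follow from Step~1.

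\smallskip\noindent\textbf{Step 3: The children of a $0$-tile.}
Let $\ell$ be either $\ell_+$ or $\ell_-$. For $J=[x,y]$, let $v=m^{\circ k_0}(x)$. Put
\[
D=[v+d^{-k_0-1},\,v+d^{-k_0}],\qquad\gamma(v+t)=v+t/d,\qquad e(v+t)=x+d^{-k_0}t.
\]
The arc $D$ is disjoint from $V$, and is a union of $M$ tiles of the partition by $m^{-k_0-1}(W)$. For $k=2k_0+i$, the first arc in \eqref{rings_eqn} is $e\circ\gamma^{\circ i}(D)$. So all but finitely many of the children attached to $x$ have the form $e\circ\gamma^{\circ i}(T)$, where $T$ is one of these $M$ tiles. The index of such a child is $Mi+O(1)$.

By (A2) and Lemma~\ref{periodic_lem}, its length is comparable to $\lambda^{-i}$ if $v$ is hyperbolic, and to $(1+i)^{-1-1/N}$ if $v$ is parabolic. The same analysis applies at the right endpoint $y$, with the same $M$. So the children of the $0$-tiles satisfy the regularity estimate, with the profile
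\[
w(j)=\lambda^{-j/M}\qquad\text{or}\qquad w(j)=(1+j)^{-1-1/N}.
\]
By (A3), this profile depends only on the fixed point $v$, and not on the side. We assign it to every vertex that lands on $v$.

\smallskip\noindent\textbf{Step 4: Deeper cells.}
It remains to bound the distortion of $g$ on $J$, uniformly over all cells $g(J)$. For a cell of positive level, write $g=g_1\circ g_2$. Here $g_1(J_1)$ is the parent cell, and $g_2(J)$ is a child of the $0$-tile $J_1$.

Suppose that $g_2(J)$ is one of the finitely many children left out in Step~3. Then $g_2$ belongs to a finite list. Also $g_2(J)$ lies in the interior of $J_1$, and so is disjoint from $V$. Thus (A2) bounds the distortion of $g_1$ on $g_2(J)$.

Otherwise $g_2=e\circ\gamma^{\circ i}\circ g_T$, where $g_T:J\to T\subset D$ belongs to a finite list. Now (A2), applied on $D$, bounds the distortion of the inverse branch $g_1\circ e\circ\gamma^{\circ i}$.

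In neither case does the bound depend on the level. This proves (3).
\end{proof}

\begin{corollary}\label{transport_cor}
If $(A_+,A_-,h)$ and $(A_+',A_-',h')$ have the same signature, then there are quasisymmetric circle homeomorphisms $\chi_\pm$ with
\[
h'\circ\chi_+=\chi_-\circ h.
\]
If the signature is contained in $\{\star\}$, then $h$ is quasisymmetric.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{normal_prop} to both pairs, with the same labels and the same $s$. Match the vertices of level $0$, preserving types and cyclic order. Then match $z_j$ with $z_j'$ in corresponding cells, level by level. The vertices are dense, so this extends to an orientation-preserving homeomorphism $\chi$ of $\T$, which preserves the types of vertices.

The lengths $\ell_\pm$ and $\chi^*\ell_\pm'$ are regular for the same scheme, and have the same parabolic vertices. By Proposition~\ref{qs_prop}, the maps $\chi_\pm=\kappa_\pm'\circ\chi\circ\kappa_\pm^{-1}$ are quasisymmetric. They satisfy the stated relation.

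For the last assertion, apply Proposition~\ref{qs_prop} to $\ell_+$ and $\ell_-$.
\end{proof}

\section{Two quasisymmetric invariants}\label{inv_sec}

Our next task is to recover the reduced signature from the equivalence classes of $\ell_+$ and $\ell_-$. Throughout this section, we use a scheme given by Proposition~\ref{normal_prop}.

\subsection{Detecting the types $+$ and $-$}

\begin{definition}
The pair $(\ell_+,\ell_-)$ has a \emph{$+$ pinch} if there are triples $E_k,C_k,F_k$ of consecutive arcs, with $C_k$ in the middle, such that
\[
\ell_+(E_k\cup C_k\cup F_k)\lesssim\ell_+(C_k)
\qquad\text{and}\qquad
\frac{\ell_-(C_k)}{\min\{\ell_-(E_k),\ell_-(F_k)\}}\longrightarrow0.
\]
A \emph{$-$ pinch} is defined by exchanging the two lengths.
\end{definition}

Both conditions are preserved when $\ell_+$ and $\ell_-$ are replaced by equivalent lengths.

\begin{proposition}\label{pinch_prop}
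There is a $+$ pinch if and only if the type $+$ occurs. The same holds for the type $-$.
\end{proposition}

\begin{proof}
Let $x$ be a vertex of type $+$, and let $I$ be a cell with endpoint $x$. Let $C_k$ be the union of the two blocks $[2k,\infty]$ at $x$, and let $E_k,F_k$ be the two blocks $[k,2k-1]$ at $x$. By \eqref{sum_eqn},
\begin{equation}\label{pinch_eqn}
\begin{gathered}
\ell_+(E_k)\asymp\ell_+(C_k)\asymp\ell_+(F_k)\asymp k^{-\alpha}\ell_+(I),\\
\ell_-(E_k)\asymp\ell_-(F_k)\asymp\lambda^{-k}\ell_-(I),\qquad\ell_-(C_k)\asymp\lambda^{-2k}\ell_-(I),
\end{gathered}
\end{equation}
uniformly in $x$ and $k$. This is a $+$ pinch.

Now suppose that the type $+$ does not occur. Let $E,C,F$ be consecutive arcs with union $G$, such that $\ell_+(C)\geq\epsilon\,\ell_+(G)$. We claim that
\[
\min\{\ell_-(E),\ell_-(F)\}\lesssim\ell_-(C).
\]
Follow the proof of \eqref{goal_eqn} with $\ell=\ell_+$, $\ell'=\ell_-$ and $G'=C$. It gives $\ell_-(G)\lesssim\ell_-(C)$, unless we are in case (ii) and the vertex $x$ has type $-$.

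In that case $x$ is hyperbolic for $\ell_+$, so $a'-a_0$ is still bounded. Let $K$ be the first cell of $B'$. It has index $a'$ and overlaps $C$. One of $E,F$ lies on the same side of $x$ as $K$, and further from $x$ than the points of $K\cap C$. This arc is covered by the cells of index $a_0,\dots,a'$ on that side. So its $\ell_-$-length is $\lesssim\ell_-(K)\leq\ell_-(B')\asymp\ell_-(C)$. The claim follows, and there is no $+$ pinch.
\end{proof}

\subsection{Detecting the type $\star$}

For an arc $G=[x,y]$, define a homeomorphism $u_G$ of $[0,1]$ by
\[
u_G\Big(\frac{\ell_+([x,t])}{\ell_+(G)}\Big)=\frac{\ell_-([x,t])}{\ell_-(G)},\qquad t\in G.
\]

\begin{definition}
The pair $(\ell_+,\ell_-)$ is \emph{somewhere flat} if there are arcs $G_k$ such that $u_{G_k}$ converges uniformly to a quasisymmetric homeomorphism of $[0,1]$.
\end{definition}

Replacing $\ell_\pm$ by equivalent lengths composes $u_G$, on both sides, with uniformly quasisymmetric homeomorphisms of $[0,1]$. Such maps form a compact family. So the property depends only on the equivalence classes of the two lengths.

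\begin{proposition}\label{flat_prop}
Suppose that at least one of the types $+,-$ occurs. Then the pair is somewhere flat if and only if the type $\star$ occurs.
\end{proposition}

\begin{proof}
Let $G_k$ be a block $[k,2k]$ at a vertex of type $\star$. Each of its $k+1$ cells has relative length $\asymp1/k$, for both $\ell_+$ and $\ell_-$. So a subsequence of $u_{G_k}$ converges uniformly to a bi-Lipschitz map.

For the converse, assume that $\star$ does not occur and, by symmetry, that $+$ does. Suppose that $u_{G_k}$ converges uniformly to a quasisymmetric homeomorphism $u$.

Let $K_k$ be the first cell of $B(G_k)$, or a cell of level $0$ in $G_k$ if there is one. Every vertex is hyperbolic for at least one of the two lengths. By Lemma~\ref{block_lem} and \eqref{sum_eqn}, the cell $K_k$ is therefore comparable to $G_k$ in at least one of them. Since $u$ is a homeomorphism, it is comparable to $G_k$ in both.

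One of the division points $z_0,\dots,z_{r-1}$ of $K_k$ has type $+$. The two cells with this endpoint are also comparable to $G_k$ in both lengths. Fix $j\geq1$, and consider the arcs $E_j,C_j$ of \eqref{pinch_eqn} at this point. Their relative lengths in $G_k$ are bounded below by a constant depending only on $j$.

Let $k\to\infty$ along a subsequence. We obtain adjacent non-degenerate intervals $E,C\subset[0,1]$ with
\[
|E|\asymp|C|\qquad\text{and}\qquad|u(C)|\lesssim\lambda^{-j}|u(E)|.
\]
Here $\lambda>1$ and the implied constants do not depend on $j$. For large $j$, this contradicts the quasisymmetry of $u$.
\end{proof}

\section{The classification}\label{proof_sec}

We now assemble the proofs of the results stated in the introduction.

\subsection{Welding curves}

We use a standard consequence of removability. Let $\Lambda_0$ be conformally removable, and let $\Phi$ be a homeomorphism of $\widehat\C$ that is quasiconformal off $\Lambda_0$. Then $\Phi$ is quasiconformal. Indeed, by the measurable Riemann mapping theorem there is a quasiconformal map $\Theta$ such that $\Theta\circ\Phi$ is conformal off $\Lambda_0$, and hence M\"obius.

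\begin{proof}[Proof of Theorems~\ref{thmA} and~\ref{thmC}]
Let $(A_+,A_-,h)$ be a matched pair. If its reduced signature is non-empty, let $h_0$, $\phi^0_\pm$ and $\Lambda_0$ come from the model of that signature in Proposition~\ref{model_prop}. If it is empty, let $h_0$ and $\phi_\pm^0$ be the identity, and let $\Lambda_0=\Sone$. In both cases, Corollary~\ref{transport_cor} gives quasisymmetric maps $\chi_\pm$ with $h\circ\chi_+=\chi_-\circ h_0$.

Extend $\chi_+$ quasiconformally to $\D$, and $\chi_-$ to $\D^*$. The quasiconformal maps $\psi_\pm=\phi^0_\pm\circ\chi_\pm^{-1}$ satisfy $\psi_+=\psi_-\circ h$ on $\Sone$. Choose a quasiconformal homeomorphism $\Theta$ of $\widehat\C$ such that both maps $\Theta\circ\psi_\pm$ are conformal. Then $\The\Lambda_0$ below denotes nothing new: the curve $\Theta(\Lambda_0)$ is a welding curve of the pair.

Now let $\Lambda$ be any welding curve of the pair, with conformal maps $\phi_\pm$. The two maps $\phi_\pm\circ\psi_\pm^{-1}$ agree on $\Lambda_0$. They define a homeomorphism $\Phi$ of $\widehat\C$ that is quasiconformal off $\Lambda_0$, and hence quasiconformal. So $\Lambda$ is a quasiconformal image of $\Lambda_0$, with the labels of the sides preserved. This proves that equal reduced signatures give equivalent curves.

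In particular, $\Lambda$ has zero area. If a homeomorphism of $\widehat\C$ is conformal off $\Lambda$, its composition with $\Phi$ is quasiconformal. So it is itself quasiconformal, and therefore M\"obius. Thus $\Lambda$ is removable, and the welding is unique up to a M\"obius map.

Conversely, let $\Phi$ be a quasiconformal map with $\Phi(\Omega_\pm)=\Omega_\pm'$. The maps $(\phi_\pm')^{-1}\circ\Phi\circ\phi_\pm$ are quasisymmetric on the circle. So $\Phi|_\Lambda$ induces a homeomorphism of $\T$ that carries both $\ell_\pm$ to lengths equivalent to $\ell'_\pm$. By Propositions~\ref{pinch_prop} and~\ref{flat_prop}, the reduced signatures agree.

Finally, set $\eta(z)=1/z$. With its sides relabeled, $\Lambda$ is a welding curve of the pair $(\eta A_-\eta,\ \eta A_+\eta,\ \eta h^{-1}\eta)$. This operation exchanges the types $+$ and $-$. So the seven reduced signatures give five classes of unlabeled curves. They are represented by the circle and the four pairs of Theorem~\ref{thmC}.
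\end{proof}

\subsection{Invariant curves and Julia sets}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Replace $f$ by $f^{\circ2}$, so that it preserves the orientation of $\Lambda$. At each point of $\Lambda$, both $f$ and $f|_\Lambda$ are local homeomorphisms. So near $\Lambda$, the map $f$ sends $\Omega_+$ into $\Omega_+$ and $\Omega_-$ into $\Omega_-$.

Let $\phi_\pm$ be Riemann maps onto $\Omega_\pm$. The maps $A_\pm=\phi_\pm^{-1}\circ f\circ\phi_\pm$ are holomorphic on one-sided neighborhoods of $\Sone$, and extend continuously to coverings of $\Sone$. By the reflection principle, they are real-analytic with positive derivative. They are conjugate to $f|_\Lambda$, and hence admissible by Lemma~\ref{analytic_lem}.

Thus $\Lambda$ is a welding curve of the matched pair $(A_+,A_-,\phi_-^{-1}\circ\phi_+)$, and Theorem~\ref{thmA} applies. The description of the types is the second assertion of Lemma~\ref{analytic_lem}.
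\end{proof}

\begin{proof}[Proof of Corollary~\ref{julia_cor}]
Let the Julia set of $f$ be a Jordan curve. Then $f^{\circ2}$ preserves both complementary components. On them it is conformally conjugate to Blaschke products $A_\pm$ whose Julia set is the circle. These maps are conjugate on the circle to a power map, and are admissible. Each has at most one parabolic periodic point \cite{Mil06}.

So the signature is one of $\emptyset$, $\{\star\}$, $\{+\}$, $\{-\}$ and $\{+,-\}$. The circle, the cauliflower and the pine tree have signatures $\emptyset$, $\{+\}$ and $\{+,-\}$. The result follows from Theorem~\ref{thmA}.
\end{proof}

\begin{remark}
For a Blaschke product whose Julia set is the circle, the critical orbits accumulate on $\Sone$ at most at the parabolic point. So (A2) follows directly from the Koebe distortion theorem, and Corollaries~\ref{julia_cor} and~\ref{bers_cor} do not depend on \cite{LPS17}.
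\end{remark}

\begin{proof}[Proof of Corollary~\ref{bers_cor}]
Such a pair has signature $\{+\}$ or $\{-\}$, so the first assertion follows from Theorem~\ref{thmA}.

In \cite[Theorem~A]{MM25}, the polynomial lies in the principal hyperbolic component. On the interior of its filled Julia set, it is conformally conjugate to a Blaschke product with an attracting fixed point in the disk. The limit set of the mating is therefore a welding curve for this Blaschke product and a factor Bowen--Series map. The latter is admissible and has a parabolic cycle, by Lemma~\ref{fbs_lem}.
\end{proof}

The absence of critical points on the curve is used in Theorem~\ref{thmB} to obtain a circle map from each side. We end with the question that this leaves open.

\begin{question}
Which quasiconformal classes occur among the Jordan curves that bound periodic Fatou components of geometrically finite rational maps and pass through critical points?
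\end{question}

\end{document}
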